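\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\hdim}{\operatorname{dim_H}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[A Short Proof of the Bridge Decomposition]{A Short Proof of the Bridge Decomposition of Restriction Measures}
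\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alberts and Duminil-Copin showed that a restriction hull of index $\alpha<1$, such as $\SLE(8/3)$, splits along horizontal lines into a Poisson point process of irreducible bridges, and that its bridge points form a perfect set of dimension $2-2\alpha$. We give a shorter proof. Renewal at a bridge point comes from the ordinary Markov property at the first hitting time of a horizontal line, with no enlargement of the filtration. A single hitting probability then identifies the subordinator of bridge heights, gives both dimensions, and rules out bridges for $\alpha\geq1$.
\end{abstract}

\maketitle

\section{Introduction}

The Schramm--Loewner Evolution $\SLE(8/3)$ is the conjectured scaling limit of the self-avoiding walk (SAW) in the upper half-plane $\H$ \cite{LSW04}. It is also the first member of the family $\P_\alpha$, $\alpha\geq5/8$, of chordal restriction measures \cite{LSW03}. Alberts and Duminil-Copin \cite{AD10} found that the renewal structure of the walk has an exact counterpart for $\SLE(8/3)$, and more generally for $\P_\alpha$ with $\alpha<1$. This paper reproves their two main theorems by an argument that stays close to the lattice picture.

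\subsection{Motivation: Renewal for Half-Plane SAWs}

A half-plane SAW renews when it reaches its running maximum height and stays strictly higher ever after. The pieces between renewals are Kesten's irreducible bridges \cite{Kes63}, and for the infinite walk they are independent and identically distributed \cite{MS93,LSW04,DGK11}.

Renewal times are not stopping times, but this causes no trouble on the lattice. The event that the first renewal above a given height occurs at step $n$ is the intersection of an event depending on the first $n$ steps with the event that the rest of the walk stays higher. Conditioning on the latter makes the walk forget its past.

In the continuum a fixed line almost surely carries no renewal. Our main observation is that the same factorization holds, still exactly, for the event that the first renewal lies in a given thin horizontal strip.

\subsection{Statement of Results: Bridges of Restriction Hulls}

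Let $K$ have the law $\P_\alpha$, which is recalled in Section \ref{sec:prelim}. Write $L_y$ for the line $\{\Im=y\}$.

\begin{definition}
The \emph{width} of $K$ at height $y>0$ is $w(y):=\diam(K\cap L_y)$. If $K\cap L_y$ is a single point $z$, then $y$ is a \emph{bridge height} and $z$ is a \emph{bridge point}, and we put
\[
K_{\leq y}:=K\cap\{\Im\leq y\},\qquad \theta_yK:=(K\cap\{\Im\geq y\})-z .
\]
The sets of bridge points and bridge heights are denoted by $C$ and $D$. A \emph{gap} is a component of $(0,\infty)\setminus D$. The part of $K$ lying over the closure of a bounded gap, translated to start at $0$, is an \emph{irreducible bridge}.
\end{definition}

\begin{theorem}[\cite{AD10}]\label{thm:dim}
For every $\alpha\geq5/8$:
\begin{enumerate}
\item\label{it:scale} $C$ and $D$ have scale invariant laws;
\item\label{it:perfect} almost surely $C$ and $D$ are closed, in $\H$ and $(0,\infty)$ respectively, and have no isolated points;
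\item\label{it:dim} almost surely $\hdim C=\hdim D=\max(2-2\alpha,0)$, so that both dimensions are deterministic;
\item\label{it:empty} $C$ and $D$ are almost surely empty if $\alpha\geq1$, and almost surely non-empty if $\alpha<1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{AD10}]\label{thm:ppp}
Let $5/8\leq\alpha<1$ and $\beta=2-2\alpha$. Almost surely
\begin{equation}\label{eq:localtime}
\ell(y):=\lim_{\delta\downarrow0}\delta^{\beta}\,\#\{\text{gaps contained in }[0,y]\text{ and longer than }\delta\}
\end{equation}
exists for all $y$ and defines a continuous local time with support $D\cup\{0\}$. Its inverse $\sigma_\lambda:=\inf\{y:\ell(y)>\lambda\}$ is a stable subordinator of index $\beta$. For each jump time $\lambda$ of $\sigma$, let $e_\lambda$ be the irreducible bridge over the gap $(\sigma_{\lambda-},\sigma_\lambda)$. Then $(e_\lambda)$ is a Poisson point process, and it determines $K$.
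\end{theorem}

The only other proof that we know of is the original one. There the dimensions are obtained first, from Poisson kernel estimates for one and two slits, a two-point criterion applied separately to $C$ and $D$, and a Blumenthal-type zero-one law. The cases $\alpha=1$ and $\alpha>1$ have their own arguments. Renewal is then deduced from a Markov property for an enlarged filtration, which requires a case-by-case proof that certain degenerate conditioned laws converge.

We replace the enlarged filtration by the identity \eqref{eq:split}, and we postpone the dimensions until renewal is available. The only exponent that then has to be found is the one in
\begin{equation}\label{eq:hit}
\P\big(D\cap[1,1+\delta]\neq\emptyset\big)\asymp\delta\Big/\int_0^\delta s^{1-2\alpha}\,ds,\qquad 0<\delta\leq1 .
\end{equation}
The right side is zero exactly when $\alpha\geq1$. Here and below, the constants $c,c'$ and those implicit in $\asymp$ are positive and depend only on $\alpha$. One step is longer than in \cite{AD10}: closedness of $D$ takes a paragraph there, while we prove a stronger statement in detail (Lemma \ref{lem:closed}). No result of \cite{AD10} is assumed.

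Several ideas are borrowed. The slit lines of Section \ref{sec:bridges} and the estimate \eqref{eq:slit} are from \cite{AD10}, where it is also noted that Brownian excursions could be used to prove such estimates. The passage from a scale invariant regenerative set to a Poisson point process follows \cite{AD10} and Vir\'ag's decomposition of the Brownian excursion at its cut points \cite{Vir03}; see also Dub\'edat \cite{Dub06}. The model for all of these is It\^o's excursion theory. Vir\'ag also identifies his stable index with a probability exponent, and he uses an absolute continuity argument similar in spirit to the one in Lemma \ref{lem:closed}. Splitting a first regeneration into a past event and a no-backtracking event is standard for random walks in random environment \cite{SZ99}. Bounding a hitting probability by a second moment from below and by first entrance from above is classical.

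Section \ref{sec:prelim} lists the facts that we quote. Section \ref{sec:bridges} shows that $D$ is closed and proves the lower bound in \eqref{eq:hit}. Section \ref{sec:renewal} proves renewal and the upper bound. Section \ref{sec:local} constructs the decomposition and computes the dimensions, and Section \ref{sec:open} contains two questions.

\section{Restriction Hulls}\label{sec:prelim}

This section recalls the standard description of $\P_\alpha$ and draws two consequences from it. For $\SLE(8/3)$ there are no loops, and every mention of them may be skipped. All $\sigma$-fields are completed.

An \emph{unbounded hull} is a closed unbounded set $K\subset\overline\H$ such that $K\cap\R=\{0\}$ and both $K\setminus\{0\}$ and $\C\setminus K$ are connected. Let $\Q$ be the family of compact sets $A=\overline{A\cap\H}$ such that $0\notin A$ and $\H\setminus A$ is simply connected. For $A\in\Q$, let $\phi_A:\H\setminus A\to\H$ be conformal with $\phi_A(0)=0$ and $\phi_A(\xi)\sim\xi$ at infinity. A law on unbounded hulls is determined by its probabilities of avoiding the sets in $\Q$, and $\P_\alpha$ is defined by
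\begin{equation}\label{eq:restr}
\P(K\cap A=\emptyset)=\phi_A'(0)^\alpha,\qquad A\in\Q .
\end{equation}
It is invariant under dilations and under $\xi\mapsto-1/\xi$ \cite{LSW03}.

The \emph{Brownian excursion} $B$ in $\H$ starts from $0$. Its real part is a Brownian motion and its imaginary part is an independent three-dimensional Bessel process. It satisfies \eqref{eq:restr} with $\alpha=1$. Excursions in other simply connected domains are its conformal images, and an excursion conditioned on the event that it stays in a subdomain is an excursion of that subdomain \cite{Vir03,LSW03}.

Let $\gamma$ be a chordal $\SLE(\kappa)$ in $\H$ with $\kappa=6/(2\alpha+1)\leq8/3$. It is a simple curve tending to infinity, and it almost surely misses any given point of $\H$ \cite{RS05}. Take an independent Brownian loop soup in $\H$, and let $X$ be the union of $\gamma$ and the loops that meet it. For the appropriate intensity of the soup, a hull $K$ with law $\P_\alpha$ is obtained by adding to $X$ the components of $\overline\H\setminus X$ that do not meet $\R$ \cite{LSW03,LW04}. The soup is conformally invariant, and its intensity is the restriction to $\H$ of a translation invariant measure. For each $\delta>0$, a bounded set meets only finitely many loops of diameter greater than $\delta$ \cite{LW04,Law05}. The outer boundary of each loop is a Jordan curve \cite{BL90}.

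Let $X_t$ be the union of $\gamma[0,t]$ and the loops that meet it, and let $\F_t$ be generated by this curve and these loops. Let $X^t$ be the union of $\gamma[t,\infty)$ and the remaining loops of $X$. The sets $X_t$ and $X^t$ are closed and connected, and their union is $X$. Put
\[
J_t:=\inf\{\Im\xi:\xi\in X^t\}.
\]
We use the domain Markov property only when $\tau$ is a fixed time or the time at which $\gamma$ first hits a fixed line. It says that, given $\F_\tau$, the set $X^\tau$ is the image of an independent copy of $X$ under a conformal map from $(\H,0,\infty)$ to $(\H\setminus\gamma[0,\tau],\gamma(\tau),\infty)$.

We need \eqref{eq:restr} for some unbounded sets. An \emph{obstacle} is a closed set $A\subset\overline\H\setminus\{0\}$ of bounded height such that $A\cup\R\cup\{\infty\}$ is connected.

\begin{lemma}\label{lem:obstacle}
Almost surely $X\cap\{\Im\leq y\}$ is bounded for every $y$. For every obstacle $A$,
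\begin{equation}\label{eq:compare}
\P(X\cap A=\emptyset)=\P(B\cap A=\emptyset)^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
A compact obstacle either separates $0$ from $\infty$, in which case both sides vanish, or can be filled to a member of $\Q$, in which case \eqref{eq:restr} applies. Use this for $\{R\leq|\Re|\leq R',\ 0\leq\Im\leq y\}$, and let $R'$ and then $R$ tend to infinity. Since $\Im B\to\infty$, the first claim follows. For a general obstacle of height at most $y$, replace its part in $\{|\Re|\geq R\}$ by the two segments $[\pm R,\pm R+iy]$. The new obstacle is compact, and for all large $R$ it is hit by $X$, or by $B$, if and only if $A$ is.
\end{proof}

In particular $J_t$ is attained. Also, the two rays of $L_y$ on either side of $X\cap L_y$ can be joined to $\R$ without meeting $X$. Hence $w(y)=\diam(X\cap L_y)$, and at a bridge height $K_{\leq y}$ is just $X\cap\{\Im\leq y\}$ with its holes filled.

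Let $B^\tau$ be an excursion from $\gamma(\tau)$ to $\infty$ in $\H\setminus\gamma[0,\tau]$. The normalized conformal map from this domain onto $\H$ decreases heights, so the Markov property and Lemma \ref{lem:obstacle} give
\begin{equation}\label{eq:future}
\P(X^\tau\cap A=\emptyset\mid\F_\tau)=\P(B^\tau\cap A=\emptyset\mid\F_\tau)^\alpha
\end{equation}
for $\F_\tau$-measurable closed sets $A\not\ni\gamma(\tau)$ of bounded height with $A\cup\R$ connected.

\begin{lemma}\label{lem:loops}
Almost surely:
\begin{enumerate}
\item[(a)] $\Im\gamma$ is not constant on any interval;
\item[(b)] whenever a sequence of sections $X\cap L_{y_n}$ shrinks to a point $z\in\H$, this point lies on $\gamma$ and on no loop of $X$.
\end{enumerate}
In particular \emph{(b)} applies to every bridge point.
\end{lemma}

\begin{proof}
If (a) fails, then for some rationals $q$ and $r\neq0$ the curve visits $\gamma(q)+r$ after time $q$. Given $\F_q$, this has probability zero.

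For (b), each section meets $\gamma$, so $z\in\gamma$. Since $\gamma$ has zero area, independence and translation invariance show that no loop has its (unique) highest or lowest point on $\gamma$. If a loop contained $z$, the horizontal line through $z$ would therefore meet the open Jordan domain enclosed by its outer boundary. The widths $w(y_n)$ would then stay bounded away from zero.
\end{proof}

\section{Narrow Sections and Bridge Points}\label{sec:bridges}

We estimate the probability that a section of $K$ is narrow, and then show that narrow sections can only accumulate at bridge points. For $z\in\C$ and $\eps>0$ let
\[
I(z,\eps):=\{z+v:v\in\R,\ |v|\geq\eps\}.
\]
For $z\in\H$ this slit line is an obstacle, and so is a union of two such lines. Define
\[
W_\eps(y):=(2\eps-w(y))_+=\int_\R\mathbf 1\{X\cap I(x+iy,\eps)=\emptyset\}\,dx,\qquad m_\eps(y):=\E W_\eps(y).
\]

\begin{lemma}\label{lem:one}
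We have $m_\eps(y)\asymp\eps^{2\alpha}y^{1-2\alpha}$ for $0<\eps\leq y$, and the upper bound holds for all $\eps,y>0$.
\end{lemma}

\begin{proof}
The second claim follows from the first, because $m_\eps\leq2\eps$ and $2\alpha>1$. By scaling and \eqref{eq:compare}, it is enough to show that for $\eps\leq1$ and $x\in\R$,
\begin{equation}\label{eq:slit}
\P\big(B\cap I(x+i,\eps)=\emptyset\big)\asymp\eps^2\rho(x),\qquad\rho(x):=\frac{\pi}{4\cosh^2(\pi x/2)} .
\end{equation}
The time at which the Bessel process reaches $1$ has Laplace transform $u/\sinh u$ at $u^2/2$. Hence the real part of $B$ at that time has characteristic function $u/\sinh u$, that is, density $\rho$. The left side of \eqref{eq:slit} is therefore $\int_{-\eps}^{\eps}\rho(x+v)a(v)\,dv$, where $a(v)$ is the probability that $B$, started from $i+v$, never hits $I(i,\eps)$.

The function $G(\xi):=\frac12\big(\Im\xi+\Re\sqrt{\eps^2-\xi^2}\big)$ is continuous, vanishes on $I(0,\eps)$, and is harmonic elsewhere. Since $|\xi|^2-\eps^2\leq|\eps^2-\xi^2|\leq|\xi|^2+\eps^2$,
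\[
(\Im\xi)_+\leq G(\xi)\leq\tfrac12\Big(\Im\xi+\sqrt{\eps^2+(\Im\xi)^2}\Big).
\]
Run a planar Brownian motion from $v\in(-\eps,\eps)$ until it hits $I(0,\eps)\cup L_{-1}\cup L_R$, and let $a_R$ be the probability that it stops on $L_R$. Optional stopping gives
\[
Ra_R\leq G(v)\leq(R+\eps)a_R+\eps^2/4 .
\]
The excursion is the $h$-transform of Brownian motion by the height, so $(R+1)a_R\to a(v)$ as $R\to\infty$. Thus $G(v)-\eps^2/4\leq a(v)\leq G(v)$. Now $\int_{-\eps}^\eps G(v)\,dv=\pi\eps^2/4$, and $\rho(x+v)\asymp\rho(x)$ for $|v|\leq1$. This proves \eqref{eq:slit}.
\end{proof}

Since $\P(y\in D)\leq m_\eps(y)/2\eps\to0$ as $\eps\downarrow0$, a fixed height is almost surely not in $D$, and $D$ has zero Lebesgue measure. Two heights require no new estimate.

\begin{lemma}\label{lem:two}
For $0<y<y'$ we have $\E[W_\eps(y)W_\eps(y')]\leq m_\eps(y)\,m_{2\eps}(y'-y)$.
\end{lemma}

\begin{proof}
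Let $z\in L_y$ and $z'\in L_{y'}$. After its last visit to $L_y$, the path $B$ is a translated excursion $B'$ independent of the earlier path; this is the last passage decomposition of the Bessel process \cite{Wil74}. If $B$ avoids $I(z,\eps)$, which depends only on the earlier path, then the last visit is within $\eps$ of $z$. If $B$ also avoids $I(z',\eps)$, then $B'$ avoids $I(z'-z,2\eps)$. So
\[
\P\big(B\text{ avoids }I(z,\eps)\cup I(z',\eps)\big)\leq\P\big(B\text{ avoids }I(z,\eps)\big)\,\P\big(B\text{ avoids }I(z'-z,2\eps)\big).
\]
Raise this to the power $\alpha$, apply \eqref{eq:compare}, and integrate over $z$ and $z'$.
\end{proof}

A limit of narrow sections could fail to be a bridge point if $K$ touched the limiting line somewhere else. The next lemma excludes this.

\begin{lemma}\label{lem:closed}
Almost surely, $y\in D$ whenever $y_n\to y>0$ and $w(y_n)\to0$. In particular $D$ is closed in $(0,\infty)$.
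\end{lemma}

\begin{proof}
For a closed set $Y$, let $N(Y)$ be the set of $y>0$ such that $\diam(Y\cap L_{y_n})\to0$ along some strictly increasing sequence $y_n\to y$. We first show that $N(X)\subset D$ almost surely.

Suppose that $y\in N(X)\setminus D$. Along a subsequence the sections $X\cap L_{y_n}$ shrink to a point $z=\gamma(t)$, and $X\cap L_y$ contains another point $z'$. A closed connected subset of $X\setminus\{z\}$ misses $L_{y_n}$ for large $n$, so it lies either in $\{\Im<y\}$ or in $\{\Im\geq y\}$. By Lemma \ref{lem:loops}(b), the sets $X_s$ with $s<t$ and $X^s$ with $s>t$ are of this kind, and together they cover $X\setminus\{z\}$. The former contain $0$ and so lie in $\{\Im<y\}$. The latter reach arbitrary heights and so lie in $\{\Im\geq y\}$. Hence $z'\in X^s$ for all $s>t$ close to $t$. By Lemma \ref{lem:loops}(a) there is a rational $q$ with
\begin{equation}\label{eq:touch}
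y=J_q<\Im\gamma(q).
\end{equation}
This shows that $N(X)\setminus D$ is countable, so $N(X)$ has zero Lebesgue measure. As $X$ and $X_q$ coincide below height $J_q$, the height $y$ in \eqref{eq:touch} belongs to
\[
M_q:=\{u\in N(X_q):N(X_q)\cap(0,u)\text{ has zero Lebesgue measure}\}.
\]
The set $M_q$ is determined by $\F_q$, and it has zero measure by its definition. It therefore suffices to prove that, given $\F_q$, the law of $J_q$ is absolutely continuous on $(0,\Im\gamma(q))$.

On this interval \eqref{eq:future} gives $\P(J_q>u\mid\F_q)=f(u)^\alpha$, where $f(u)$ is the conditional probability that $\min\Im B^q>u$. If this minimum is below the starting height, it is a local minimum value of $\Im B^q$. Away from its starting time, $\Im B^q$ is locally absolutely continuous with respect to a time-changed linear Brownian motion. Every local minimum value of a Brownian motion is its minimum over a rational interval, so almost surely none lies in a given null set. Hence the monotone function $f$ is absolutely continuous, and so is $f^\alpha$. This proves that $N(X)\subset D$.

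It remains to treat decreasing sequences $y_n$. The statement depends only on $K$. By invariance under $\xi\mapsto-1/\xi$, we may build $K$ from an $\SLE(\kappa)$ running from $\infty$ to $0$ and the loops that it meets. The argument above then applies with up and down exchanged. Now $J_q$ is the maximal height of the future, and the set $\{\Im\geq u\}$ becomes a compact obstacle when the slit domain is mapped to $\H$.
\end{proof}

It follows that $C\cup\{0\}=K\cap\Im^{-1}(D\cup\{0\})$ is closed. The map $\Im$ from this set to $D\cup\{0\}$ is a continuous proper bijection, and hence a homeomorphism.

\begin{proof}[\textbf{Proof of the lower bound in \eqref{eq:hit}}]
We may assume that $\alpha<1$. For $\eps\leq1$ let $Z_\eps:=\int_1^{1+\delta}W_\eps(y)\,dy$. By Lemmas \ref{lem:one} and \ref{lem:two},
\[
\E Z_\eps\geq c\,\delta\eps^{2\alpha},\qquad
\E Z_\eps^2\leq2\,\E Z_\eps\int_0^\delta m_{2\eps}(s)\,ds\leq c'\eps^{2\alpha}\,\E Z_\eps\int_0^\delta s^{1-2\alpha}\,ds .
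\]
By Cauchy--Schwarz, $\P(Z_\eps>0)$ satisfies the lower bound in \eqref{eq:hit} uniformly in $\eps$. These events decrease as $\eps\downarrow0$. On their intersection $w$ has infimum zero on $[1,1+\delta]$, and this interval meets $D$ by Lemma \ref{lem:closed}.
\end{proof}

\section{Renewal at Bridge Heights}\label{sec:renewal}

We now show that $K$ starts afresh at any bridge height selected by looking only at the hull below it. The idea is to stop $\gamma$ slightly above that height. The past then singles out one candidate, which is the right one exactly when the future stays above it. By restriction, a future conditioned in this way is a restriction hull in a half-plane with a small slit.

\begin{theorem}\label{thm:renewal}
Let $\alpha\geq5/8$ and let $\mathcal E$ be a measurable family of compact sets. Let $S$ be the smallest $y\in D$ such that $K_{\leq y}\in\mathcal E$, with $S=\infty$ if there is no smallest one. On the event $\{S<\infty\}$, the conditional law of $\theta_SK$ given $K_{\leq S}$ is $\P_\alpha$.
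\end{theorem}

\begin{proof}
Fix $A\in\Q$ and a bounded measurable function $F$ of $K_{\leq S}$. We must show that
\begin{equation}\label{eq:goal}
\E[F;\,S<\infty,\ \theta_SK\cap A=\emptyset]=\phi_A'(0)^\alpha\,\E[F;\,S<\infty].
\end{equation}

Fix integers $n,k\geq1$, put $\Delta=[\frac{k-1}n,\frac kn)$, and let $\tau$ be the time at which $\gamma$ first hits $L_{k/n}$. We apply the rule defining $S$ to the past. That is, let $b$ be the smallest $y\in(0,k/n)$ such that $X_\tau\cap L_y$ is a single point and $X_\tau\cap\{\Im\leq y\}$, with its holes filled, belongs to $\mathcal E$. Put $b=\infty$ if there is no smallest one. Then $b$ is $\F_\tau$-measurable, and we claim that
\begin{equation}\label{eq:split}
\{S\in\Delta\}=\{b\in\Delta\}\cap\{J_\tau>b\},\qquad\text{with }S=b\text{ on this event.}
\end{equation}
Indeed, $X$ and $X_\tau$ coincide below height $J_\tau$, so the two rules agree there. This gives one inclusion. For the other, suppose that $S\in\Delta$. The curve crosses $L_S$ before time $\tau$, necessarily at the bridge point. The connected set $X^\tau$ is disjoint from $\gamma[0,\tau)$, so it misses $L_S$. Hence $J_\tau>S$, and again the two rules agree. Note also that on this event $F$ coincides with an $\F_\tau$-measurable variable.

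On $\{b\in\Delta\}$, let $z=\gamma(t)$ be the point of $X_\tau$ at height $b$. Conditioned to stay above $L_b$, the excursion $B^\tau$ is an excursion from $\gamma(\tau)$ to $\infty$ in $\{\Im>b\}\setminus\gamma[t,\tau]$. Let $p$ be the $\alpha$-th power of the probability that the latter excursion avoids $z+A$. Applying \eqref{eq:future} to $\{\Im\leq b\}$ and to its union with $z+A$, we get
\[
\P\big(J_\tau>b,\ X^\tau\cap(z+A)=\emptyset\mid\F_\tau\big)=p\,\P(J_\tau>b\mid\F_\tau).
\]
Using \eqref{eq:split} and summing over $k$ yields
\begin{equation}\label{eq:finite}
\E[F;\,S<\infty,\ X^{\tau_n}\cap(z+A)=\emptyset]=\E[Fp_n;\,S<\infty].
\end{equation}
Here $z=\gamma(t)$ is the bridge point at height $S$, and $\tau_n$ and $p_n$ are the values of $\tau$ and $p$ for the strip containing $S$.

Now let $n\to\infty$. After time $t$ the curve is strictly above $L_S$, so $\tau_n\to t$. By Lemma \ref{lem:loops}(b) no loop of $X$ meets $L_S$. Hence $X\cap\{\Im\geq S\}$ consists of $X^{\tau_n}$, the arc $\gamma[t,\tau_n]$, and the loops first met during $(t,\tau_n]$. By local finiteness of the soup, this arc and these loops shrink to $z$. Since $z\notin z+A$, the left side of \eqref{eq:finite} tends to that of \eqref{eq:goal}.

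For large $n$ we have $p_n=\phi_{g_n(A)}'(0)^\alpha$, where $g_n$ maps $\H\setminus(\gamma[t,\tau_n]-z)$ conformally onto $\H$, sends the tip to $0$, and satisfies $g_n(\xi)\sim\xi$ at infinity. The slit shrinks to $0$, so $g_n$ tends uniformly to the identity \cite[Section 3.4]{Law05}. By the Carath\'eodory kernel theorem and Schwarz reflection, $p_n\to\phi_A'(0)^\alpha$. Bounded convergence gives \eqref{eq:goal}.
\end{proof}

\begin{remark}
The proof is unchanged if $F$ depends on the whole growth history $(X_s)_{s\leq t}$ up to the bridge point. So $\theta_SK$ is independent of that history too.
\end{remark}

Since $D$ is closed, the theorem applies to $T_h:=\inf(D\cap[h,\infty))$ for each $h>0$.

\begin{proof}[\textbf{Proof of the upper bound in \eqref{eq:hit}}]
If $T_1\leq1+\delta$, then $[T_1,T_1+\delta]\subset[1,1+2\delta]$. Renewal at $T_1$ therefore gives
\[
\int_1^{1+2\delta}m_\eps(y)\,dy\geq\P(T_1\leq1+\delta)\int_0^\delta m_\eps(s)\,ds .
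\]
By Lemma \ref{lem:one}, $\P(T_1\leq1+\delta)\int_\eps^\delta s^{1-2\alpha}\,ds\leq c\,\delta$ for $\eps<\delta$. Let $\eps\downarrow0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:dim}, parts \eqref{it:scale}, \eqref{it:perfect} and \eqref{it:empty}}]
Part \eqref{it:scale} is the scale invariance of $K$. If $\alpha\geq1$, then $D$ almost surely misses $[1,2]$ by \eqref{eq:hit}. By scaling it is empty, and the whole theorem follows in this case.

Let $\alpha<1$, so that $r:=\P(D\neq\emptyset)>0$ by \eqref{eq:hit}. The probabilities that $D$ meets $(0,h]$ and that it meets $[h,\infty)$ do not depend on $h$, so both equal $r$. Hence, almost surely, $D$ is either empty or accumulates at both $0$ and $\infty$. Renewal at $T_1$ now gives
\[
r=\P(T_1<\infty,\ \theta_{T_1}K\text{ has a bridge height})=r^2,
\]
so $r=1$. An isolated point of $D$ would equal $T_h$ for some rational $h$, whereas the bridge heights of $\theta_{T_h}K$ accumulate at $0$. Thus $D$ has no isolated points, and neither has the homeomorphic set $C$. Closedness was proved in Section \ref{sec:bridges}.
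\end{proof}

\section{Local Time and the Poisson Point Process}\label{sec:local}

From now on $\alpha<1$. What remains is an application of the theory of subordinators, from which we quote the following \cite[Chapters 2, 3 and 5]{Ber99}. Consider a random closed unbounded subset of $[0,\infty)$ that contains $0$ and has no isolated points. Suppose that it is \emph{regenerative}: seen from its first point after any fixed $h$, it is a copy of itself, independent of the part up to that point. Then it is the closed range of a subordinator, which is unique up to a linear time change. If the subordinator is stable of index $\beta\in(0,1)$, then its range has Hausdorff dimension $\beta$ almost surely, and its overshoot of the level $1$ has density $\pi^{-1}\sin(\pi\beta)\,x^{-\beta}(1+x)^{-1}$.

\begin{proposition}\label{prop:stable}
The set $D\cup\{0\}$ is the closed range of a stable subordinator of index $\beta=2-2\alpha$.
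\end{proposition}

\begin{proof}
The set is regenerative by Theorem \ref{thm:renewal} at $T_h$, since $h\notin D$ almost surely. The other hypotheses were checked in Section \ref{sec:renewal}. By scale invariance and uniqueness, the Laplace exponent of the subordinator satisfies $\psi(ru)=k(r)\psi(u)$ for some function $k$. Hence $\psi(u)=\psi(1)u^\beta$ for some $\beta\in[0,1]$. As $D$ is non-empty and has zero measure, $0<\beta<1$. The overshoot density gives $\P(T_1\leq1+\delta)\asymp\delta^{1-\beta}$, while \eqref{eq:hit} gives $\delta^{2\alpha-1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ppp}}]
Normalize the subordinator $\sigma$ so that its jumps larger than $\delta$ arrive at rate $\delta^{-\beta}$. Its jumps are the gaps of $D$. By the law of large numbers for Poisson processes and monotonicity, the limit \eqref{eq:localtime} exists and $\ell(\sigma_\lambda)=\lambda$ for all $\lambda$. So $\ell$ is the continuous inverse of $\sigma$, and its support is $D\cup\{0\}$.

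Fix $\lambda>0$. Almost surely $\sigma_\lambda$ is the smallest $y\in D$ with $\ell(y)\geq\lambda$, and by \eqref{eq:localtime} this is a condition on $K_{\leq y}$. By Theorem \ref{thm:renewal}, the hull $K':=\theta_{\sigma_\lambda}K$ has law $\P_\alpha$ and is independent of $K_{\leq\sigma_\lambda}$, which determines $(e_\mu)_{\mu\leq\lambda}$. By \eqref{eq:localtime} again, the local time of $K'$ is $\ell(\sigma_\lambda+\cdot)-\lambda$, so its process of irreducible bridges is $(e_{\lambda+\mu})_{\mu>0}$. The point process $e$ thus has stationary independent increments. In bounded time it has finitely many points of height greater than any $\delta>0$. These properties characterize Poisson point processes \cite[Chapter XII, \S1]{RY99}.

Let $\zeta_\lambda$ be the bridge point at height $\sigma_\lambda$, with $\zeta_0=0$. The same renewal shows that $\zeta$ is a L\'evy process in $\C$. Dilating $K$ by $r$ multiplies local times by $r^\beta$, so $\zeta$ is strictly stable of index $\beta$. As $\beta<1$, it is the sum of its jumps \cite[Section 14]{Sat99}, and these are the endpoints of the bridges $e_\lambda$. So $e$ determines $\zeta$. Finally, the endpoints of gaps are dense in $D$, so $K$ is the closure of $\bigcup_\lambda(\zeta_{\lambda-}+e_\lambda)$.
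\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:dim}, part \eqref{it:dim}}]
Proposition \ref{prop:stable} gives $\hdim D=\beta$, and $\hdim C\geq\beta$ because $C$ projects onto $D$. Up to a countable set, $C$ is the range of $\zeta$. The total variation $V_\lambda:=\sum_{\mu\leq\lambda}|\zeta_\mu-\zeta_{\mu-}|$ is a stable subordinator of index $\beta$, and $|\zeta_\lambda-\zeta_\mu|\leq|V_\lambda-V_\mu|$. The range of $\zeta$ is therefore a Lipschitz image of the range of $V$, and $\hdim C\leq\beta$.
\end{proof}

\section{Open Questions}\label{sec:open}

We close with two questions that the argument does not answer.

\begin{question}
What is the angular part of the L\'evy measure of $\zeta$?
\end{question}

It describes the direction from the start to the end of an irreducible bridge. The estimate \eqref{eq:slit} suggests that the potential density of $\zeta$ at $x+iy$ is a multiple of $(y\cosh(\pi x/2y))^{-2\alpha}$. For $\alpha=5/8$ this matches the prediction of \cite{DGK11} for SAWs spanning a strip.

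\begin{question}[\cite{AD10}]
What is the dimension of the set of bridge points of the $\SLE(\kappa)$ curve itself when $\kappa\neq8/3$?
\end{question}

The identity \eqref{eq:split} holds for any simple curve whose height tends to infinity. Without the restriction property, however, a future conditioned to stay above a line still depends on the past below that line.

\end{document}
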